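\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Riem}{\mathrm{Riem}}
\allowdisplaybreaks[1]

\title[Regularity singularities and the focusing of gravity waves]{Weak Regularity Singularities \\ and \\ the Focusing of Gravity Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reintjes and Temple asked whether a spacetime of bounded curvature can contain a point near which the metric is not $C^{1,1}$ in any coordinate system. We prove that such points occur in solutions of the Einstein vacuum equations. They also occur in solutions of the Einstein--Euler equations, for every smooth barotropic equation of state with sound speed strictly between zero and the speed of light. In our examples the curvature is continuous, the metric is $C^2$ away from one point, and that point is created from $C^2$ initial data by focusing gravity waves. Any prescribed modulus of continuity $o\big(\delta\log\frac1\delta/\log\log\frac1\delta\big)$ can be made to fail for the Christoffel symbols in every chart of the $C^{1,1}$ atlas, while the modulus $\delta\log\frac1\delta$ can always be attained. This gives an unconditional Coriolis type effect that no $C^{1,1}$ coordinate transformation removes, and determines its largest possible size up to a double logarithm.
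\end{abstract}

\maketitle

\section{Introduction}

Curvature is built from two derivatives of the metric. It is therefore natural to ask whether a spacetime of bounded curvature has coordinates in which the metric is $C^{1,1}$. In General Relativity the question first arose at shock waves. Israel \cite{Israel} answered it affirmatively at a single smooth shock surface. The interacting shock waves of Groah and Temple \cite{GroahTemple}, however, were constructed with metrics that are only Lipschitz. Israel's theorem was later extended to the interaction of two spherical shocks from different families \cite{Reintjes,RT15}.

In \cite{RT16}, Reintjes and Temple distinguished two ways in which the answer could be negative. Locally inertial coordinates might fail to exist at a point. Or they might exist although no chart around the point makes the metric $C^{1,1}$, in which case the point is a \emph{weak regularity singularity}. The main theorem of \cite{RT16} identifies Coriolis type terms in the equations for gravity waves, and shows that at a shock they cannot be removed by \emph{smooth} coordinate transformations. Whether any such effect survives in the larger $C^{1,1}$ atlas was left conditional on the existence of regularity singularities.

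Much has been learned since. In \cite{RT20}, smoothing to $C^{1,1}$ was shown to be equivalent to a ``Riemann-flat condition'', and it was left open whether bounded curvature implies that condition. The strongest general result we know of comes from the RT-equations \cite{RT22}: a Lipschitz metric with bounded curvature is $W^{2,q}$ in suitable coordinates, for each $q<\infty$. See \cite{Anderson,ChenLeFloch} for earlier results in vacuum, and \cite{RT24,KRSV} for recent developments. In particular the Christoffel symbols can be made H\"older continuous and zero at a given point, so Coriolis terms of order one are removable. The case $q=\infty$, which is the question of weak regularity singularities, is not covered by this theory. For Einstein metrics one might expect the field equations to supply the missing regularity, as they do in Riemannian signature, where such metrics are analytic in harmonic coordinates \cite{DK}.

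We prove that they do not. Theorem \ref{main} gives a vacuum spacetime with continuous curvature and an isolated weak regularity singularity, and does the same for perfect fluids. The failure of $C^{1,1}$ regularity is quantitative, and by Theorem \ref{upper} it is within a double logarithm of the worst possible. Corollary \ref{coriolis} then gives a Coriolis effect that holds throughout the $C^{1,1}$ atlas, with no conjectural hypothesis.

The obstruction we use comes from the nested segment arguments of Burago and Kleiner \cite{BK} and McMullen \cite{McMullen}. They found continuous densities that are not Jacobians of bi-Lipschitz maps, and McMullen also treated the divergence equation; compare Ornstein's non-inequality \cite{Ornstein}. In those constructions one prescribes a function freely, overwriting it on thinner and thinner strips. The curvature of a vacuum spacetime cannot be prescribed in this way. It satisfies constraints, and each modification radiates, so that a bound at one time gives no bound at other times. The new ingredient is a family of linear gravity waves that performs the overwriting and has uniformly bounded curvature \emph{for all time} (Section \ref{linear}). In Sections \ref{nonlinear} and \ref{proof} we superpose infinitely many of these waves in an exact solution. This uses the conformal method, the wave gauge and Hadamard's fundamental solution, all of which are classical.

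\section{Preliminaries}

Points of $\R^4$ are written $X=(t,x)$, and $\eta=\mathrm{diag}(-1,1,1,1)$. The symbol $\partial$ denotes spacetime derivatives, $\nabla$ spatial derivatives, and a semicolon covariant derivatives. Norms $|\cdot|$ are Euclidean norms of components. Unless stated otherwise, $H^s=H^s(\R^3)$, and $B_R\subset\R^3$ is the ball of radius $R$ about $0$. Our sign convention is
\beq\label{riem}
R_{abcd}=\cR_{abcd}[g]+g_{ef}\big(\Gamma^e_{bc}\Gamma^f_{ad}-\Gamma^e_{bd}\Gamma^f_{ac}\big),
\eeq
where
\[
\cR_{abcd}[g]=\tfrac12\big(g_{ad,bc}+g_{bc,ad}-g_{bd,ac}-g_{ac,bd}\big)
\]
is the linearized curvature. The Einstein--Euler equations are
\beq\label{EE}
R_{ab}-\tfrac12Rg_{ab}=\kappa T_{ab},\quad T^{ab}{}_{;b}=0,\quad T_{ab}=(\rho+P)u_au_b+Pg_{ab},
\eeq
with $u^au_a=-1$ and $\kappa\ge0$. We fix a smooth equation of state $P=P(\rho)$ and a density $\rho_0>0$ with
\beq\label{eos}
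\rho_0+P(\rho_0)>0,\qquad 0<P'(\rho_0)<1 .
\eeq
Constants may depend on this choice. For $\kappa=0$ the metric is a vacuum solution and the fluid is a test field that can be discarded, so one proof covers both cases. Replacing $(g,u)$ by $(\lambda^2g,u/\lambda)$ replaces $\kappa$ by $\kappa/\lambda^2$. Hence we may take $\kappa$ as small as we like.

We use the Gagliardo--Nirenberg--Moser inequalities \cite[Ch.~13]{Taylor}, in particular
\beq\label{GN}
\|\nabla^{i_1}f_1\cdots\nabla^{i_l}f_l\|_{L^2}\le C\sum_j\|f_j\|_{H^s}\prod_{k\ne j}\|f_k\|_{L^\infty},\qquad \sum_j i_j\le s,
\eeq
and Agmon's inequality
\beq\label{agmon}
\|f\|_{L^\infty}\le C\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2}.
\eeq

A \emph{modulus} is a nondecreasing function $\omega$ with $\omega(\delta)\ge\delta$. A function \emph{has modulus $\omega$ near $p$} if it has a representative with $|f(X)-f(X')|\le C\omega(|X-X'|)$ in some neighborhood of $p$, for some $C$. Subdividing segments shows that this property is invariant under bi-Lipschitz changes of the variable $X$. It holds for Lipschitz functions and is preserved by products.

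\section{The $C^{1,1}$ Atlas and Regularity Singularities}

The $C^{1,1}$ atlas consists of the charts related to a given one by maps that are $C^{1,1}$ with $C^{1,1}$ inverse. Regard the Christoffel symbols as a matrix of one-forms. If $J$ is the Jacobian of the transition to a new chart, then the connection forms $\Gamma$ and $\theta$ of the old and new charts satisfy
\beq\label{law}
dJ=J\Gamma-\theta J .
\eeq
Thus a $W^{2,q}$ transition, $q>4$, between two charts with bounded Christoffel symbols is automatically $C^{1,1}$. Allowing such transitions gains nothing. We use the definitions of \cite{RT16} in the more demanding form given in \cite{RT20}.

\begin{Def}
Let $g$ be Lipschitz with bounded curvature. It is \emph{locally inertial} at $p$ if $g(p)=\eta$ and $|\Gamma(X)|\le C|X-p|$ in some chart of the $C^{1,1}$ atlas. The point $p$ is a \emph{weak regularity singularity} if $g$ is locally inertial at $p$, but is not $C^{1,1}$ near $p$ in any chart of that atlas.
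\end{Def}

The next theorem limits how bad such a point can be. It is a short supplement to \cite{RT22}, from which we take the idea of using the Euclidean Laplacian of a chart; compare \cite{AKKLT} for the Riemannian case. It is not needed for the construction.

\begin{Thm}\label{upper}
If $g$ is Lipschitz with bounded curvature, then near each point there is a chart of the $C^{1,1}$ atlas in which the Christoffel symbols have modulus $\delta\log\frac1\delta$.
\end{Thm}

\begin{proof}
By \cite{RT22}, if $\Gamma\in L^{2q}$ and $\Riem\in L^q$ with $4<q<\infty$, then a local $W^{2,2q}$ transformation makes $\Gamma\in W^{1,q}$. By \eqref{law} the transformation is $C^{1,1}$ in our case. So we may assume $\Gamma\in C^{0,\alpha}$.

Put $T^k_{ij}=y^k_{,ij}-\Gamma^l_{ij}y^k_{,l}$. On a small ball solve $\sum_iT^k_{ii}=0$, with $y^k=X^k$ on the boundary. By Schauder theory $y$ is a $C^{2,\alpha}$ chart near the center. Since $d\Gamma$ is bounded, so is $T^k_{ij,m}-T^k_{mj,i}$. Setting $j=i$ and summing shows that $\sum_iT^k_{mi,i}$ is bounded. Hence
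\[
\sum_mT^k_{ij,mm}=\sum_m\big(T^k_{ij,m}-T^k_{mj,i}\big)_{,m}+\Big(\sum_mT^k_{mj,m}\Big)_{,i}
\]
is a divergence of bounded functions. The gradient of the Newtonian potential of a bounded function has modulus $\delta\log\frac1\delta$, and therefore so does $T$. By \eqref{law}, the new Christoffel symbols are $-T^k_{ij}(J^{-1})^i_b(J^{-1})^j_c$.
\end{proof}

\section{Coriolis Type Effects in the $C^{1,1}$ Atlas and Statement of the Main Result}

For small $\delta>0$ set
\[
\omega_*(\delta)=\delta\,\frac{\log(1/\delta)}{\log\log(1/\delta)} .
\]

\begin{Thm}\label{main}
Let $\omega$ be a modulus with $\omega(\delta)=o(\omega_*(\delta))$ as $\delta\to0$, for example $\omega(\delta)=\delta$. There is a solution $g$ of the Einstein vacuum equations on a neighborhood $\Omega$ of a point $p\in\R^4$ with the following properties.
\begin{enumerate}
\item[(i)] $g\in W^{2,q}(\Omega)$ for all $q<\infty$, $g\in C^2(\Omega\setminus\{p\})$, and $\Riem(g)$ is continuous on all of $\Omega$.
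\item[(ii)] $g$ is locally inertial at $p$.
\item[(iii)] There is no chart of the $C^{1,1}$ atlas in which the Christoffel symbols have modulus $\omega$ near $p$.
\end{enumerate}
In particular, $p$ is an isolated weak regularity singularity. For every $\kappa>0$ and every equation of state satisfying \eqref{eos}, there is also a solution of \eqref{EE} with properties (i)--(iii), in which $\rho>0$ and $\rho,u\in C^1(\Omega)$.
\end{Thm}

The point $p$ lies in the future domain of dependence of a spacelike slice near which $g$ is $C^2$, so the singularity is created by the evolution. By the equivalence proved in \cite{RT20}, the Riemann-flat condition fails at $p$.

In the wave gauge, gravity waves $h$ are governed by the operator $g^{ab}h_{cd;ab}$ together with terms of order zero. In a chart, its first order part is
\beq\label{C}
\mathcal C_{cd}(h)=-2g^{ab}\big(\Gamma^e_{ac}h_{ed,b}+\Gamma^e_{ad}h_{ce,b}\big)-g^{ab}\Gamma^e_{ab}h_{cd,e}.
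\eeq
This is the counterpart, for the covariant form of the gauge, of the Coriolis terms of \cite{RT16}. For a $C^{1,1}$ metric its coefficients are Lipschitz. Their variation is then at most proportional to distance, like a tidal force.

\begin{Cor}\label{coriolis}
For the spacetimes of Theorem \ref{main}, the coefficients of $\mathcal C$ fail to have modulus $\omega$ near $p$ in every chart of the $C^{1,1}$ atlas.
\end{Cor}

\begin{proof}
For fixed $g$, the linear map from $\Gamma$ to the coefficients of $\mathcal C$ is injective. Indeed, suppose the coefficients vanish. Put $\Gamma^b=g^{ac}\Gamma^b_{ac}$ and $(A^b)^e_c=g^{ab}\Gamma^e_{ac}+\frac14\Gamma^b\delta^e_c$. Then $(A^b)^Tk+kA^b=0$ for every symmetric matrix $k$. So $A^b$ is antisymmetric and commutes with all symmetric matrices, and hence is zero. Thus $\Gamma^e_{ac}=-\frac14\Gamma_a\delta^e_c$, and symmetry in $a,c$ forces $\Gamma=0$.

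The map therefore has a left inverse depending smoothly on $g$. Since $g$ is Lipschitz, a modulus for the coefficients would be a modulus for $\Gamma$, contrary to (iii).
\end{proof}

By Theorem \ref{upper}, the corollary would be false for $\omega(\delta)=\delta\log\frac1\delta$.

\section{Linear Gravity Waves with Bounded Curvature}\label{linear}

A symmetric tensor $h_{ij}$ on $\R^3$ is \emph{transverse traceless} (TT) if $h_{ii}=0$ and $h_{ij,j}=0$. It generates the linear gravity wave
\[
H_{ij}=\cos(t\sqrt{-\Delta})\,h_{ij},\qquad H_{0a}=0 .
\]
At $t=0$ we have $\cR_{0i0j}=-\frac12\Delta h_{ij}$ and $\cR_{0ijk}=0$. The components $\cR_{ijkl}$ are determined algebraically by the linearized spatial Ricci tensor, which is also $-\frac12\Delta h_{ij}$. In particular,
\beq\label{R0}
|\cR[H]|\le C|\Delta h|,\qquad \cR_{1212}[H]=\tfrac12\Delta h_{33}\qquad\text{at }t=0 .
\eeq

\begin{Thm}\label{wave}
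Let $n$ be a large even integer and $\Lambda=n^{24n+2}$. There is a smooth TT tensor $h$, supported in $B_3$, such that the following hold with constants independent of $n$.
\begin{enumerate}
\item[(i)] $|\nabla^jh|\le C_j\Lambda^j$ for all $j\ge0$.
\item[(ii)] $|\cR[H]|\le C$ and $|\partial^2H|\le Cn$ on all of $\R^4$.
\item[(iii)] Let $\vartheta=\vartheta_1dx_1+\vartheta_2dx_2$ and $f$ be continuous on $[-1,1]^2$, with $\oint_{\partial Q}\vartheta=\int_Qf$ for every coordinate rectangle $Q$. Suppose that, for some constant $\lambda$,
\[
\big|f(x_1,x_2)-\cR_{1212}[H](0,x_1,x_2,0)-\lambda\big|\le\tfrac1{100}.
\]
Then there are points $x,x'$ with $|x-x'|\le1/\Lambda$ and
\[
|\vartheta(x)-\vartheta(x')|>\frac{n}{100\Lambda}.
\]
\end{enumerate}
\end{Thm}

The proof takes up the rest of this section.

\subsection{The Initial Data}

Consider the vector operators
\[
V=(-\partial_2,\partial_1,0),\qquad W=(-\partial_1\partial_3,-\partial_2\partial_3,\partial_1^2+\partial_2^2).
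\]
Both have zero divergence, and $W\cdot W=\Delta\,V\cdot V$. Hence
\[
\cT_{ij}=W_iW_j-\Delta V_iV_j
\]
maps functions to TT tensors. Let $\cE=\Delta\cT$, which is homogeneous of order six, and let $E=\mathrm{diag}(0,-1,1)$. On functions of $x_1$ alone, $\cE=E\,\partial_1^6$. On functions of $(x_2,x_3)$ alone,
\[
\cE=\begin{pmatrix}-\Delta&0&0\\0&\partial_3^2&-\partial_2\partial_3\\0&-\partial_2\partial_3&\partial_2^2\end{pmatrix}\Delta\partial_2^2 .
\]
The polynomial $\Pi=x_2^6/360-x_2^4x_3^2/48$ satisfies $\Delta\partial_2^2\Pi=\frac12(x_2^2-x_3^2)$. Therefore $\cE\Pi=E$.

Put $K=n^2$, and for $k\ge1$ define the scales
\[
\ell_k=K^{-12k},\qquad d_k=\ell_k/K,\qquad w_k=K\ell_k,\qquad L_k=K^2\ell_k .
\]
Note that $d_n=1/\Lambda$. Define finite subsets of $\R$ by
\[
Y_1=\{0\},\qquad Y_{k+1}=\{y+jd_k:\ y\in Y_k,\ 0\le j\le K^2\},
\]
and call $y+jd_k$ a child of $y$. The children of $y\in Y_k$ lie in $[y,y+w_k]$, and all its descendants lie in $[y,y+2w_k]$. For $k\ge2$, distinct points of $Y_k$ are at least $d_{k-1}$ apart.

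For $y\in Y_k$ write $z=(x_2-y,x_3)$. The \emph{tube} of $y$ is $\{|z|<3w_k\}\subset\R^3$, and its \emph{core} is $\{|z|\le2w_k\}$. Tubes of the same generation $k$ are disjoint, and the tube of a child lies in the core of its parent.

Fix smooth cutoffs with values in $[0,1]$: let $\zeta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $\chi\in C_c^\infty(\{|z|<3\})$ equal $1$ on $\{|z|\le2\}$. Put $\sigma_0=0$ and $\sigma_k=\sin(\pi x_1/\ell_k)$. For $y\in Y_k$ define
\beq\label{block}
\psi_{k,y}=-\zeta(x_1)\Big[(\ell_k/\pi)^6\,\sigma_k\,\chi(z/w_k)+w_k^6\,\sigma_{k-1}\,(\Pi\chi)(z/w_k)\Big].
\eeq
Finally, set
\[
\psi_k=\sum_{y\in Y_k}\psi_{k,y},\qquad h=\cT(\psi_1+\dots+\psi_n).
\]
The support property and part (i) follow directly from \eqref{block}.

The first term of \eqref{block} writes a new oscillation, and the second erases the previous one. To see this, apply $\cE$. In the first term, every contribution is $O(1/K)$ unless all six derivatives fall on $\sigma_k$. In the second, every contribution is $O(1/K)$ unless all six are taken in $z$. Thus $|\cE\psi_k|\le C$ everywhere, and in the cores of generation $k$,
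\[
\cE\psi_k=\zeta\,(\sigma_k-\sigma_{k-1})E+O(1/K).
\]
The cores are nested and $n/K=1/n$, so the sum telescopes:
\beq\label{core}
\cE(\psi_1+\dots+\psi_k)=\zeta\sigma_kE+O(1/n)\quad\text{in the cores of generation }k\le n.
\eeq
If $j\le k$ is the last generation up to $k$ whose tubes contain a given point, then for $j\ge2$ that point lies in a core of generation $j-1$. Consequently
\beq\label{partial}
|\cE(\psi_1+\dots+\psi_k)|\le C\quad\text{on }\R^3,\text{ for all }k\le n.
\eeq

\subsection{The Curvature Bound for All Time}

We prove (ii). Let $\Psi_{k,y}$ and $\Psi_k$ be the solutions of the wave equation with data $(\psi_{k,y},0)$ and $(\psi_k,0)$. Put $\cR_k=\cR[\cT\Psi_k]$. Its components are combinations of sixth derivatives of $\Psi_k$.

Each term of \eqref{block} is a function of $x_1$ times a function of $z$. Taking Fourier transforms gives $\int|\xi|^j|\hat\psi_{k,y}|\,d\xi\le C\ell_k^{6-j}$ for $j=6,7$. Hence, on $\R^4$,
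\beq\label{wiener}
|\partial^6\Psi_{k,y}|\le C,\qquad|\partial^7\Psi_{k,y}|\le C/\ell_k .
\eeq

The normalized area measure of the unit sphere projects to the density $(2\pi)^{-1}(1-|z|^2)^{-1/2}$ on the unit disc. So a tube of generation $k$ covers at most a fraction $C(w_k/|t|)^{3/2}$ of any sphere of radius $|t|$. Kirchhoff's formula and \eqref{wiener} then give, for $|t|\ge w_k$,
\beq\label{decay}
|\partial^6\Psi_{k,y}|\le C\Big(\frac{w_k}{|t|}\Big)^{3/2}\Big(1+\frac{|t|}{\ell_k}\Big)\le CK\Big(\frac{w_k}{|t|}\Big)^{1/2}.
\eeq

Put $\tau_0=\infty$ and $\tau_j=d_j/10$ for $j\ge1$. Fix $(t,x)$ with $t\ne0$, and choose $j\ge1$ with $\tau_j<|t|\le\tau_{j-1}$. Between times $0$ and $t$, the wave $\Psi_{k,y}$ can reach $x$ only if $|z|\le3w_k+|t|$. For $k\le j$, the separation of $Y_k$ shows that at most one $y\in Y_k$ satisfies this. For $k>j$, all such $y$ have the same ancestor in $Y_j$, because $8w_j+2\tau_{j-1}<d_{j-1}$ when $j\ge2$. So there are at most $K^{3(k-j)}$ of them. There are three cases.

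\smallskip
\noindent Case I: $k<j$. Here $|t|\le\ell_k/K$. By \eqref{wiener}, $|\partial^6\Psi_k|\le C$ and
\[
|\cR_k(t,x)-\cR_k(0,x)|\le C/K.
\]
By \eqref{R0} and \eqref{partial}, the sum of these $\cR_k(t,x)$ is bounded by $C+Cn/K$.

\smallskip
\noindent Case II: $k=j$. Here $|\partial^6\Psi_k|\le C$ by \eqref{wiener}.

\smallskip
\noindent Case III: $k>j$. Here $w_k/|t|\le10K^{2-12(k-j)}$, and \eqref{decay} gives
\[
|\partial^6\Psi_k|\le CK^{3(k-j)}\cdot K\cdot K^{1-6(k-j)}=CK^{2-3(k-j)} .
\]
The sum over $k>j$ is $O(1/K)$.

\smallskip
Adding the three cases gives $|\cR[H]|\le C$. Each generation contributes at most $C$ to $|\partial^2H|$, so $|\partial^2H|\le Cn$. Both bounds extend to $t=0$ by continuity.

\subsection{The Obstruction to a Lipschitz Connection}

Suppose that the conclusion of (iii) fails, and put $\mu=n/50$. Subdividing segments gives
\beq\label{lip}
|\vartheta(x)-\vartheta(x')|\le\mu s\qquad\text{whenever } |x-x'|\le s\text{ and } s\ge1/\Lambda .
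\eeq
For an interval $I=[\alpha,\alpha']$ define the slope
\[
S(I,y)=\frac{\vartheta_2(\alpha',y)-\vartheta_2(\alpha,y)}{\alpha'-\alpha}.
\]
For $k=1,\dots,n$ we construct $y_k\in Y_k$ and an interval $I_k\subset[0,1]$, of length $L_k$ and with endpoints in $L_k\mathbb Z$, such that
\beq\label{gain}
S(I_{k+1},y_{k+1})\ge S(I_k,y_k)+\tfrac14 .
\eeq
All these slopes lie in $[-\mu,\mu]$ by \eqref{lip}. Since $(n-1)/4>2\mu$, this is a contradiction.

Start with $I_1=[0,L_1]$ and $y_1=0$. Given $I_k$ and $y_k$, drop the index $k$. Split $I$ into the $K^2$ intervals $I^j=[j\ell,(j+1)\ell]$. Their number is even, and so is the first index $j$. The rectangle $Q_j=I^j\times[y,y+w]$ lies in the core of $y$. The tubes of later generations cover at most a fraction $12K^{-10}$ of it. By \eqref{R0}, \eqref{core} and \eqref{partial}, the mean of $\cR_{1212}[H]$ over $Q_j$ is $(-1)^j/\pi+O(1/n)$.

By Stokes' formula, the mean of $f$ over $Q_j$ is $S_j-A_j$, where
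\[
S_j=\frac1w\int_y^{y+w}S(I^j,s)\,ds,\qquad
A_j=\frac1{\ell w}\int_{I^j}\big(\vartheta_1(x_1,y+w)-\vartheta_1(x_1,y)\big)\,dx_1 .
\]
Translating by $\ell$ in $x_1$ and using \eqref{lip} gives $|A_j-A_{j+1}|\le2\mu\ell/w=O(1/n)$. Therefore, for even $j$,
\[
S_j-S_{j+1}\ge\tfrac2\pi-\tfrac2{100}-O(1/n)\ge0.6 .
\]
The average of all the $S_j$ is the mean of $S(I,s)$ over $s\in[y,y+w]$. By \eqref{lip} this is at least $S(I,y)-2\mu w/L=S(I,y)-O(1/n)$. The average over even $j$ is larger by at least $0.3$. Hence there are $j$ and $s\in[y,y+w]$ with
\[
S(I^j,s)\ge S(I,y)+0.3-O(1/n).
\]
Let $y_{k+1}$ be a child of $y$ within distance $d$ of $s$. Replacing $s$ by $y_{k+1}$ changes the slope by at most $2\mu d/\ell=O(1/n)$. Finally, split $I^j$ into intervals of length $L_{k+1}$, and let $I_{k+1}$ be one of largest slope at height $y_{k+1}$. This gives \eqref{gain} and completes the proof of Theorem \ref{wave}. \qed

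\section{The Einstein Equations near a Focusing Gravity Wave}\label{nonlinear}

Our spacetime will be the lens
\[
\Omega=\{f_+<25\}\cap\{f_-<25\},\qquad f_\pm=(4\pm t)^2+|x|^2 .
\]
It is convex and lies in $\{|t|<1,\ |x|<3\}$. On $\overline\Omega$ we have $|x|\le\frac34(4\pm t)$. So for any metric uniformly close to $\eta$, the function $f_+$ increases and $f_-$ decreases along future directed causal curves in $\Omega$. In particular $\Omega$ lies in the domain of dependence of $\{0\}\times B_3$.

\subsection{The Wave Gauge}

Let $U=(\rho,u^1,u^2,u^3)$ and $U_0=(\rho_0,0,0,0)$. Fix $\beta\in C_c^\infty(B_5)$ with $\beta=1$ on $B_4$. Write \eqref{EE} in the wave gauge $g^{ab}\Gamma^c_{ab}=0$, divide the metric equations by $-g^{00}$, and multiply their matter source by $\beta$. Near $(\eta,U_0)$ the result has the form
\begin{align}
\Box g&:=-\partial_t^2g+b^{\mu j}(g)\,\partial_\mu\partial_jg=F:=Q(g)(\partial g,\partial g)+\kappa\beta\,G(g,U),\label{red1}\\
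\cD U&:=\partial_tU+M^j(g,U)\,\partial_jU=A^\mu(g,U)\,\partial_\mu g .\label{red2}
\end{align}
Here $j$ is a spatial index, the coefficients are smooth, and $Q$ is a quadratic form. The operator $\cD$ is symmetrizable hyperbolic. The matrix $M^j(\eta,U_0)\xi_j$ has eigenvalues $0$ and $\pm\sqrt{P'(\rho_0)}\,|\xi|$. If the constraints and the gauge condition hold on $\{0\}\times B_4$, then a smooth solution close to $(\eta,U_0)$ satisfies \eqref{EE} in $\Omega$. For these standard facts see \cite[Chs.~VI, IX]{CB}.

Put $Z=(g-\eta,U-U_0)$ and
\[
\cN_s(t)=\|Z(t)\|_{H^s}+\|\partial_tg(t)\|_{H^{s-1}} .
\]
The usual estimates for this system place $g$ one derivative above $U$, which is too much for our data. The gap between the speeds of sound and light allows us to estimate them at the same level.

\begin{Lemma}\label{cauchy}
There is $\varepsilon_1>0$ with the following property. Suppose the data for $Z$ and $\partial_tg$ are smooth and compactly supported, and $\cN_3(0)+\kappa\le\varepsilon_1$. Then \eqref{red1}--\eqref{red2} has a smooth solution for $|t|\le2$, and
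\beq\label{tame}
\cN_s(t)\le C\big(\cN_s(0)+\kappa\big),\qquad s=3,4,5 .
\eeq
\end{Lemma}

\begin{proof}
A smooth solution exists locally, and continues as long as $\cN_3$ is small and $\cN_4$ is bounded \cite[Ch.~16]{Taylor}. By a continuity argument it suffices to prove \eqref{tame} on an interval on which $\cN_3+\kappa\le\varepsilon'$, for a small fixed $\varepsilon'$. There $|Z|+|\partial Z|\le C\varepsilon'$, and \eqref{red2} gives $\|\partial Z\|_{H^{s-1}}\le C\cN_s$. We use the equations to eliminate repeated time derivatives.

Say that an expression has \emph{weight $s$} if it is a sum of terms
\[
\Phi(Z)\,\nabla^{i_1}\partial Z\cdots\nabla^{i_l}\partial Z,\qquad i_1+\dots+i_l\le s-1,
\]
with $\Phi$ smooth. Terms may also carry a factor $\kappa\nabla^i\beta$, and we require $l\ge1$ for those that do not. By \eqref{GN}, such an expression has $L^2$ norm at most $C(\cN_s+\kappa)$.

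Let $Y=\Box U$, which has weight $2$. Applying $\Box$ to \eqref{red2} gives
\[
\cD Y=A^\mu\partial_\mu F+[\cD,\Box]U+[\Box,A^\mu\partial_\mu]g .
\]
Since $\Box$ is scalar, the third derivatives in the commutators cancel, and the right side has weight $2$. It follows that $\cD\nabla^iY$ has weight $s$ for $i\le s-2$. Likewise $\Box\nabla^ig$ has weight $s$ for $i\le s-1$. Set
\[
\mathcal K_s=\|g-\eta\|_{H^s}+\|\partial_tg\|_{H^{s-1}}+\|U-U_0\|_{L^2}+\|Y\|_{H^{s-2}} .
\]
The energy inequalities for $\Box$ and $\cD$ give
\beq\label{K}
\mathcal K_s(t)\le C\big(\cN_s(0)+\kappa\big)+C\Big|\int_0^t(\cN_s+\kappa)\,dt'\Big| .
\eeq

Eliminating the time derivatives of $U$ from $Y$ gives
\[
Y=\mathcal L^{ij}(Z)\,\partial_i\partial_jU+\Phi_1(Z)\nabla\partial g+\Phi_2(Z)(\partial Z,\partial Z)+\kappa\beta\,\Phi_3(Z),
\]
where
\[
\mathcal L^{ij}(0)\xi_i\xi_j=|\xi|^2-\big(M^j(\eta,U_0)\xi_j\big)^2 .
\]
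This matrix is invertible for $\xi\ne0$, because $P'(\rho_0)<1$. Plancherel's theorem and \eqref{GN} therefore give
\[
\|\nabla^2U\|_{H^{s-2}}\le C(\mathcal K_s+\kappa)+C\varepsilon'\cN_s .
\]
For small $\varepsilon'$ we obtain $\cN_s\le C(\mathcal K_s+\kappa)$. Now \eqref{K} and Gronwall's inequality prove \eqref{tame}.
\end{proof}

We construct time symmetric data by the conformal method. Let $\gamma$ be a smooth Riemannian metric on $\R^3$ that equals the Euclidean metric $\mathbf 1$ outside $B_2$. Assume that $\|\gamma-\mathbf 1\|_{H^3}+\kappa$ is small. Solve
\beq\label{lich}
\cA_\gamma\phi:=-8\Delta_\gamma\phi+\big(R(\gamma)-2\kappa\rho_0\big)\phi=0\ \text{ in }B_5,\qquad\phi=1\ \text{ on }\partial B_5 .
\eeq
The operator $\cA_\gamma$ is a small perturbation of $-8\Delta$, both from $H^2\cap H^1_0$ to $L^2$ and from $H^3\cap H^1_0$ to $H^1$. So there is a unique solution. It is smooth and satisfies
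\[
\|\phi-1\|_{H^3(B_5)}\le C\big(\|\gamma-\mathbf 1\|_{H^3}+\kappa\big).
\]
At $t=0$ take
\beq\label{data}
\begin{gathered}
g=\phi^4(-dt^2+\gamma),\qquad \rho=\rho_0\phi^{-4},\qquad u^j=0,\qquad\partial_tg_{00}=\partial_tg_{ij}=0,\\
\partial_tg_{0j}=\phi^4\gamma^{kl}\big(\gamma_{jl,k}-\tfrac12\gamma_{kl,j}\big)-\partial_j(\phi^4).
\end{gathered}
\eeq
The second fundamental form vanishes, the fluid is at rest, and $R(\phi^4\gamma)=2\kappa\rho$. Hence the constraints hold. The values of $\partial_tg_{0a}$ are those required by the gauge condition. Multiply the data for $Z$ and $\partial_tg$ by $\beta$, and apply Lemma \ref{cauchy}.

We call the result \emph{the solution generated by $\gamma$}. It satisfies \eqref{EE} in $\Omega$, and for $|t|\le2$,
\beq\label{small}
|Z|+|\partial Z|\le C\cN_3\le C\big(\|\gamma-\mathbf 1\|_{H^3}+\kappa\big).
\eeq

\subsection{Dispersion on a Curved Background}

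We recall Hadamard's representation; see \cite[Ch.~4 and \S5.5]{Friedlander} and, for general systems, \cite[Ch.~III]{Gunther}. A \emph{causal domain} is a connected open subset of a geodesically convex domain in which all sets $J^+(X')\cap J^-(X)$ are compact or empty. Let $\cP$ be a linear system with smooth coefficients whose principal part is a positive scalar multiple of $\bar g^{ab}\partial_a\partial_b$. In a four-dimensional causal domain, the retarded solution of $\cP v=f$, for compactly supported $f$, is
\beq\label{had}
v(X)=\int\mathcal U(X,y)\,f\big(\exp_X(-|y|e_0+y^ie_i)\big)\frac{d^3y}{|y|}+\int_{J^-(X)}\mathcal V(X,X')f(X')\,dX' .
\eeq
Here $e_a$ is an orthonormal frame at $X$. The kernels $\mathcal U$ and $\mathcal V$ are bounded when the two points involved range over a compact subset of the domain.

\begin{Lemma}\label{disp}
There is $\varepsilon_0>0$ with the following property. Let $\bar g$ be smooth near $\overline\Omega$, with
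\beq\label{bg}
|\bar g-\eta|+|\partial\bar g|+|\Riem(\bar g)|\le\varepsilon_0\quad\text{on }\overline\Omega ,
\eeq
and let $\cP$ be as above. Suppose that $v$ is smooth and vanishes for $t\le0$, and that $\cP v$ is supported in a ball of radius $s\le\frac1{10}$ about $(0,x_0)$, where $|x_0|\le1$. Then
\[
|v(t,x)|\le C_{\cP}\,\frac{s^3}{t}\,\sup|\cP v|\qquad\text{for }(t,x)\in\Omega,\ t\ge4s .
\]
\end{Lemma}

\begin{proof}
Choose a slightly larger lens $\Omega'=\{f_\pm<25+\epsilon\}$, on whose closure \eqref{bg} holds with $2\varepsilon_0$. We first show that $\Omega'$ is geodesically convex.

A geodesic in $\Omega'$ has Euclidean curvature $O(\varepsilon_0)$, so its Euclidean length is at most $11$. Parallel transport along it is therefore $\mathrm{Id}+O(\varepsilon_0)$. Let $D_X$ be the star-shaped set of vectors at $X$ whose geodesics stay in $\Omega'$ up to parameter $1$. The Jacobi equation in a parallel frame gives
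\[
d\exp_X=\mathrm{Id}+O(\varepsilon_0)\quad\text{on }D_X.
\]
Both $f_+$ and $f_-$ are convex along geodesics, so $\exp_X:D_X\to\Omega'$ is proper. It is thus a covering map, and hence a diffeomorphism. Since $\Omega'$ is convex, $\exp_X^{-1}$ has Lipschitz constant at most $2$.

The monotonicity of $f_\pm$ along causal curves now shows that $\Omega'$ is a causal domain. Apply \eqref{had}, with a frame within $O(\varepsilon_0)$ of the coordinate frame. The first integrand is supported in a set of diameter $O(s)$ on which $|y|\ge t/2$. The second is supported in a set of volume $O(s^4)$. This gives the bound.
\end{proof}

The constant $C_\cP$ depends on higher derivatives of $\bar g$. This is harmless, because we choose each new wave after its background has been fixed.

\subsection{Adding One Gravity Wave}

Let $h$, $H$ and $\Lambda$ be as in Theorem \ref{wave}. For $0<a\le1$, $|x_0|\le1$ and $r>0$, put
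\[
h^r(x)=ar^2\,h\Big(\frac{x-x_0}r\Big),\qquad H^r(t,x)=ar^2\,H\Big(\frac tr,\frac{x-x_0}r\Big).
\]
Then $|\cR[H^r]|\le Ca$ and $|\partial^2H^r|\le Cn$.

\begin{Thm}\label{step}
There are $\varepsilon_2>0$ and an integer $m$ with the following property. Let $(\bar g,\bar U)$ be generated by $\bar\gamma$, with conformal factor $\bar\phi$. Assume that $\|\bar\gamma-\mathbf 1\|_{H^3}+\kappa\le\varepsilon_2$, that $\bar\gamma=\mathbf 1$ near $x_0$, and that \eqref{bg} holds. Put $r=\Lambda^{-m}$ and $c=\bar\phi(x_0)^4$.

Then for all sufficiently large even $n$, the metric $\gamma=\bar\gamma+h^r$ generates a solution $(g,U)$, and the differences $\tilde g=g-\bar g$ and $\tilde U=U-\bar U$ satisfy
\begin{gather}
\|h^r\|_{H^3}+\sup_{|t|\le1}\|\tilde U\|_{H^3}+\sup_\Omega|\partial^2(\tilde g-cH^r)|\le r^{1/8},\label{s1}\\
\sup_\Omega\big(|\tilde g|+|\partial\tilde g|\big)\le r^{7/8},\label{s2}\\
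|\partial^2\tilde g(X)|\le r^{1/8}\quad\text{for }X\in\Omega\text{ with }|X-(0,x_0)|\ge r^{1/2}.\label{s3}
\end{gather}
\end{Thm}

\begin{proof}
Write $A\preceq B$ if $A\le C\Lambda^{C'}B$, where $C$ may depend on the background but not on $n$, and $C'$ is an absolute constant. Only finitely many exponents $C'$ occur, and none depends on $m$. We fix $m$ so large that $\Lambda^{C'}\le r^{-1/16}$ for all of them.

For $0\le j\le5$,
\beq\label{hr}
|\nabla^jh^r|\preceq r^{2-j},\qquad\|\partial^jH^r(t)\|_{L^2}\preceq r^{7/2-j}.
\eeq
In particular $\|h^r\|_{H^3}\preceq r^{1/2}$. So $(g,U)$ exists if $\varepsilon_2$ is small and $n$ is large.

\smallskip
\noindent\emph{Step 1: the data.}
On the support of $h^r$ we have $\gamma=\mathbf 1+h^r$. Since $h^r$ is TT, the terms linear in $h^r$ vanish in $R(\gamma)$ and in $\gamma^{kl}(\gamma_{jl,k}-\frac12\gamma_{kl,j})$. Therefore the coefficients of $\mathcal B=\cA_\gamma-\cA_{\bar\gamma}$ are supported in a ball of radius $3r$, and their $j$-th derivatives are $\preceq r^{2-j}$ for $j\le3$. On $B_5$ use the norms
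\[
[f]_0=\sum_{j=0}^3r^j\|f\|_{H^j},\qquad[f]_2=\sum_{j=0}^3r^j\|f\|_{H^{j+2}} .
\]
Then $[\mathcal Bf]_0\preceq r^2[f]_2$ and $[\mathcal B\bar\phi]_0\preceq r^{7/2}$.

The difference $\tilde\phi=\phi-\bar\phi$ vanishes on $\partial B_5$ and satisfies $\cA_{\bar\gamma}\tilde\phi=-\mathcal B\bar\phi-\mathcal B\tilde\phi$. Elliptic estimates for the fixed operator $\cA_{\bar\gamma}$ give $[\tilde\phi]_2\preceq r^{7/2}+r^2[\tilde\phi]_2$. Hence $[\tilde\phi]_2\preceq r^{7/2}$, and so
\[
\|\tilde\phi\|_{H^2}\preceq r^{7/2},\qquad\|\tilde\phi\|_{H^5}\preceq r^{1/2}.
\]
Insert these bounds in \eqref{data}, and use that $\bar\phi^4-c=O(r)$ on the support of $h^r$. At $t=0$ we obtain
\begin{gather}
\|\tilde g-ch^r\|_{H^4}+\|\partial_t\tilde g\|_{H^3}\preceq r^{1/2},\label{d1}\\
\|\tilde g\|_{H^1}+\|\partial_t\tilde g\|_{L^2}+\|\tilde U\|_{L^2}\preceq r^{5/2},\qquad\cN_s\preceq r^{7/2-s}\quad(s=4,5).\label{d2}
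\end{gather}

\smallskip
\noindent\emph{Step 2: energy estimates.}
The bounds \eqref{d2} persist for $|t|\le2$. For $\cN_s$ this is \eqref{tame}. For the differences, subtract the equations of the two solutions, keeping the operators $\Box$ and $\cD$ of $(g,U)$ on the left. Their coefficients are uniformly Lipschitz by \eqref{small}. The right sides are bounded pointwise by $C(|\tilde g|+|\partial\tilde g|+|\tilde U|)$, so the basic energy inequality applies.

Interpolation now gives
\beq\label{interp}
\|\tilde g\|_{H^s}+\|\partial_t\tilde g\|_{H^{s-1}}\preceq r^{7/2-s}\quad(1\le s\le5),
\eeq
and
\beq\label{Uest}
\|\tilde U\|_{H^3}\le C\|\tilde U\|_{L^2}^{1/4}\|\tilde U\|_{H^4}^{3/4}\preceq r^{1/4}.
\eeq
By \eqref{agmon}, $|\tilde g|\preceq r^2$, $|\partial\tilde g|\preceq r$ and $|\nabla\partial\tilde g|\preceq1$. This proves \eqref{s2}.

\smallskip
\noindent\emph{Step 3: linearization.}
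Let $\cP$ be the linearization of $\Box g-F$ with respect to $g$ at $(\bar g,\bar U)$. Then $\cP\tilde g$ is the sum of three terms:
\begin{itemize}
\item $-\big(b^{\mu j}(g)-b^{\mu j}(\bar g)\big)\partial_\mu\partial_j\tilde g$;
\item a smooth function of $(X,\tilde g,\partial\tilde g)$ that vanishes quadratically in $(\tilde g,\partial\tilde g)$;
\item $\kappa\beta\big(G(g,U)-G(g,\bar U)\big)$.
\end{itemize}
By \eqref{GN} and Step 2, their $H^3$ norms are $\preceq r^{1/2}$, $\preceq r^{1/2}$ and $\preceq r^{1/4}$, respectively.

Let $v$ solve $\cP v=0$ with data $(ch^r,0)$. By \eqref{d1} and the energy inequality for $\cP$,
\[
\|\tilde g-v\|_{H^4}+\|\partial_t(\tilde g-v)\|_{H^3}\preceq r^{1/4}.
\]
Here and below, higher time derivatives are recovered from the equation. Sobolev embedding gives
\beq\label{gv}
|\partial^2(\tilde g-v)|\preceq r^{1/4}.
\eeq
The energy inequality also shows that $v$ obeys \eqref{interp}. Hence $|\partial^jv|\preceq r^{2-j}$ for $j\le3$. Moreover, $v$ is supported in $\{|x-x_0|\le3r+2|t|\}$.

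\smallskip
\noindent\emph{Step 4: times $|t|\le\tau:=r^{2/3}$.}
Since $\bar g(0,x_0)=c\eta$, the principal part of $\cP$ at $(0,x_0)$ is $-\partial_t^2+\Delta$, which annihilates $H^r$. For $|t|\le\tau$, the support of $H^r$ lies within $O(\tau)$ of that point. So \eqref{hr} gives
\[
\|\cP H^r\|_{H^j}\preceq\tau\,r^{3/2-j}\qquad(j\le3).
\]
The function $v-cH^r$ has zero data. Integrating the energy inequality over a time $\tau$ gives
\[
\|\partial^2(v-cH^r)\|_{H^{j-1}}\preceq\tau^2r^{3/2-j}\qquad(j=2,3).
\]
By \eqref{agmon},
\beq\label{near}
|\partial^2(v-cH^r)|\preceq\tau^2/r=r^{1/3}\qquad\text{for }|t|\le\tau .
\eeq

\smallskip
\noindent\emph{Step 5: times $|t|\ge\tau$.}
Differentiating $\cP v=0$ shows that $\mathbf v=(v,\partial v,\partial^2v)$ solves a system $\cP'\mathbf v=0$ with the same scalar principal part. Let $\xi$ be a smooth function with $\xi=0$ on $(-\infty,0]$ and $\xi=1$ on $[1,\infty)$. By Step 3, $\cP'\big(\xi(t/r)\mathbf v\big)$ is $\preceq r^{-2}$ and is supported within $6r$ of $(0,x_0)$. Lemma \ref{disp} and its time reverse give $|\partial^2v|\preceq r/|t|$ in $\Omega\cap\{|t|\ge24r\}$. Kirchhoff's formula gives
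\beq\label{flat}
|\partial^2H^r|\preceq r/|t|\qquad\text{for }|t|\ge r.
\eeq
Thus \eqref{near} also holds in $\Omega\cap\{|t|\ge\tau\}$.

\smallskip
Together with \eqref{gv}, this proves $|\partial^2(\tilde g-cH^r)|\preceq r^{1/4}$ in $\Omega$. With \eqref{Uest}, the choice of $m$ now gives \eqref{s1} for large $n$. At points of the support of $H^r$ at distance at least $r^{1/2}$ from $(0,x_0)$, we have $|t|\ge r^{1/2}/4$. So \eqref{s3} follows from \eqref{flat}.
\end{proof}

\section{Proof of the Main Result}\label{proof}

\subsection{The Spacetime}

Fix a small $\varepsilon>0$ and $0\le\kappa\le\varepsilon$. Let $p=0$, and for $N\ge1$ put
\[
a_N=\varepsilon2^{-N},\qquad x_N=(2^{-N},0,0),\qquad p_N=(0,x_N).
\]
Let $(g_0,U^{(0)})$ be generated by $\gamma_0=\mathbf 1$. By \eqref{lich} and \eqref{tame}, $g_0-\eta$ is $O(\varepsilon)$ in $C^2$.

Given $\gamma_{N-1}$ and its solution $(g_{N-1},U^{(N-1)})$, apply Theorem \ref{step} with $a=a_N$, $x_0=x_N$ and $n=n_N$. This produces $\gamma_N$, a solution $(g_N,U^{(N)})$, numbers $\Lambda_N$, $r_N$, $c_N$, and a rescaled wave that we call $H_N$. Put $\delta_N=r_N/\Lambda_N$. We take $n_N$ so large that, in addition,
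\beq\label{choice}
r_N^{1/8}\le a_N^2,\qquad\omega(\delta_N)\le a_N^2\,\omega_*(\delta_N),
\eeq
and so that the oscillation of $\Riem(g_{N-1})$ within distance $3r_N$ of $p_N$ is at most $a_N^2$. The balls of radius $3r_N$ about the points $x_N$ are then disjoint.

We check that the induction continues. By \eqref{s1} and \eqref{choice}, $\|\gamma_N-\mathbf 1\|_{H^3}\le\varepsilon$. So \eqref{small} bounds $g_N-\eta$ by $C\varepsilon$ in $C^1$, and $c_N=1+O(\varepsilon)$. By \eqref{riem}, \eqref{s1} and \eqref{s2},
\beq\label{sum}
R_{abcd}(g_N)-R_{abcd}(g_{N-1})=c_N\cR_{abcd}[H_N]+O(a_N^2)=O(a_N)\quad\text{on }\overline\Omega .
\eeq
The constants here are independent of $N$, by Theorem \ref{wave}(ii). Thus $|\Riem(g_N)|\le C\varepsilon$, and all hypotheses of Theorem \ref{step} persist if $\varepsilon$ was chosen small enough.

By \eqref{s2}, the metrics $g_N$ converge in $C^1(\overline\Omega)$ to a metric $g$. By \eqref{s1} and \eqref{red2}, the fluid variables converge in $C^1(\overline\Omega)$, and the limit density is close to $\rho_0$. By \eqref{sum}, the curvatures converge uniformly. Hence $\Riem(g)$ is continuous and \eqref{EE} holds. For $\kappa=0$ this is the vacuum equation.

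Write $\tilde g_N=g_N-g_{N-1}$. By \eqref{s3}, the series $\sum\tilde g_N$ converges in $C^2$ on compact subsets of $\Omega\setminus\{p\}$. By \eqref{s1} and \eqref{s3},
\[
\|\partial^2\tilde g_N\|_{L^q(\Omega)}\le Cn_Nr_N^{2/q}+Cr_N^{1/8}.
\]
This is summable, since $n_N\le\log(1/r_N)$ and $r_N\le2^{-N}$. This proves part (i) of Theorem \ref{main}.

For part (ii), use \eqref{s3} when $|X|\le2^{-N-1}$ and \eqref{s2} otherwise. In both cases
\[
|\partial\tilde g_N(X)-\partial\tilde g_N(0)|\le C2^{-N}|X| .
\]
Summing gives $\Gamma(X)=\Gamma(0)+O(|X|)$. The usual quadratic change of coordinates makes $g(p)=\eta$ and $\Gamma(p)=0$, and it preserves this estimate.

\subsection{Non-removability of the Singularity}

Suppose that the Christoffel symbols have modulus $\omega$ near $p$ in some chart of the $C^{1,1}$ atlas. Let $J$ be the Jacobian of the transition, and let $\theta$ be the connection form of that chart, written in our original coordinates. Since $J$ is Lipschitz, $\theta$ has modulus $\omega$. Taking the exterior derivative of \eqref{law} gives, in the sense of distributions,
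\beq\label{structure}
d\theta=J\,(d\Gamma+\Gamma\wedge\Gamma)\,J^{-1}-\theta\wedge\theta .
\eeq
The right side is continuous. By mollification, Stokes' formula therefore holds for $\theta$ on every small coordinate rectangle near $p$.

For large $N$, consider the square
\[
\Sigma_N=\{(0,\,x_N+r_N(x_1,x_2,0)):\ |x_1|,|x_2|\le1\}
\]
and the scalar one-form
\[
\theta_N=g_{1a}(p_N)\,\big(J(p_N)^{-1}\,\theta\,J(p_N)\big)^a{}_2 .
\]
On $\Sigma_N$ the functions $g$, $J$ and $\theta\wedge\theta$ are constant up to errors $O(\omega(3r_N))$, which are $O(r_N^{1/2})$ and hence $O(a_N^2)$. So \eqref{structure} gives
\[
d\theta_N(\partial_1,\partial_2)=R_{1212}(g)+\mathrm{const}+O(a_N^2)\quad\text{on }\Sigma_N .
\]
The curvature of $g_{N-1}$ is also constant on $\Sigma_N$ up to $a_N^2$. For $N'>N$, the tensor $\cR[H_{N'}]$ vanishes on $\Sigma_N$, by the disjointness of the supports at $t=0$. Summing \eqref{sum} over $N'\ge N$, we conclude that
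\[
d\theta_N(\partial_1,\partial_2)=c_N\cR_{1212}[H_N]+\mathrm{const}+O(a_N^2)\quad\text{on }\Sigma_N .
\]

Define a one-form on $[-1,1]^2$ by
\[
\vartheta_i(x_1,x_2)=\frac{(\theta_N)_i\big(0,\,x_N+r_N(x_1,x_2,0)\big)}{c_Na_Nr_N},\qquad i=1,2 .
\]
Its exterior derivative differs from $\cR_{1212}[H](0,x_1,x_2,0)$ by a constant and an error $O(a_N)$. So Theorem \ref{wave}(iii) applies for large $N$. It gives two points at distance at most $\delta_N$ at which the values of $\theta_N$ differ by more than $c_Na_Nn_N\delta_N/100$. Hence
\[
a_Nn_N\delta_N\le C\,\omega(\delta_N),
\]
with $C$ independent of $N$. On the other hand,
\[
\log(1/\delta_N)=(m+1)(24n_N+2)\log n_N,
\]
so $\omega_*(\delta_N)\le Cn_N\delta_N$. With \eqref{choice} this yields $a_N\le Ca_N^2$, which is false for large $N$. This proves part (iii).

Finally, the rescaling described after \eqref{eos} converts a small $\kappa>0$ into any prescribed positive value and preserves (i)--(iii). The proof of Theorem \ref{main} is complete. \qed

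\section{Conclusion}

Weak regularity singularities exist in General Relativity, both in vacuum and for perfect fluids. Gravity waves can create one from $C^2$ data while the curvature stays continuous. The $W^{2,q}$ theory of \cite{RT22} therefore does not extend to $q=\infty$, even for Ricci-flat metrics. Spacetime is locally inertial at every point of our examples, yet no single chart around $p$ makes the Coriolis coefficients Lipschitz.

Two questions are not settled here. First, Theorems \ref{upper} and \ref{main} leave a factor $\log\log(1/\delta)$ between the modulus that can always be attained and the moduli that can fail. Second, our fluids contain no shocks, so we do not decide whether shock wave interaction by itself can produce a weak regularity singularity.

\end{document}
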